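\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\injrad}{\operatorname{injrad}}
\newcommand{\vol}{\operatorname{vol}}

\title[A short proof of effective drilling and filling]{A short proof of effective bilipschitz bounds \\ on drilling and filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 30F40}

\begin{document}

\begin{abstract}
Futer, Purcell, and Schleimer proved that drilling a short geodesic link out of a finite-volume hyperbolic $3$--manifold changes the metric on the thick part by an explicit bilipschitz factor. We give a short proof of their theorem. Like them, we start from the cone deformation theory of Hodgson and Kerckhoff. We then replace their analysis of the thin parts of cone-manifolds by two comparisons of volume, and we need no computer verification. The argument also improves the theorem: to control the $\epsilon$--thick part, it suffices for the link to have length of order $\epsilon^{5/2}$ rather than $\epsilon^5$.
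\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Removing a link of closed geodesics from a hyperbolic $3$--manifold $M$ is called \emph{drilling}. The resulting manifold $N$ has a complete hyperbolic metric of its own, with a new cusp for each component of the link, and $M$ is recovered from $N$ by Dehn filling. Thurston showed that long fillings of a fixed $N$ converge geometrically to $N$ \cite{Thurston}. To use this fact on a particular manifold, one must know how close the two metrics are, with constants that are explicit and independent of the manifold. Futer, Purcell, and Schleimer found such an estimate \cite{FPS}. This paper gives a short proof of it, with better constants.

\subsection{Earlier work}
Hodgson and Kerckhoff connected $M$ to $N$ by a path of cone-manifolds, and bounded the $L^2$ norm of the derivative of this path \cite{HK:rigidity, HK:universal, HK:shape}. Bromberg extended their theory to geometrically finite manifolds \cite{Bromberg:schwarzian, Bromberg:rigidity}. Brock and Bromberg then deduced that drilling a short enough link is nearly an isometry away from that link \cite{BB:density}. More recently, Hamenst\"adt and J\"ackel proved drilling and filling theorems by perturbing almost hyperbolic metrics to Einstein metrics \cite{HJ}. Neither of these bilipschitz estimates comes with explicit constants.

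To state the explicit estimate, we fix some conventions. Manifolds are orientable. The \emph{$\epsilon$--thick part} $M^{\geq \epsilon}$ is the set of points of injectivity radius at least $\epsilon/2$. As in \cite{FPS}, a smooth embedding is \emph{$J$--bilipschitz} if it multiplies the length of each tangent vector by a factor between $1/J$ and $J$.

\begin{theorem}[{Futer--Purcell--Schleimer \cite[Theorem 1.2]{FPS}}]\label{Thm:FPS}
Let $0 < \epsilon \leq \log 3$ and $J > 1$. Suppose that $\Sigma$ is a geodesic link in a finite-volume hyperbolic $3$--manifold $M$, of total length
\[
\ell \leq \min \left\{ \frac{\epsilon^5}{6771 \cosh^5(0.6\epsilon + 0.1475)}, \ \frac{\epsilon^{5/2} \log J}{11.35} \right\}.
\]
Give $N = M - \Sigma$ its complete hyperbolic metric. Then there are natural $J$--bilipschitz inclusions
\[
\varphi \colon M^{\geq \epsilon} \hookrightarrow N^{\geq \epsilon/1.2}
\qquad \text{and} \qquad
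\psi \colon N^{\geq \epsilon} \hookrightarrow M^{\geq \epsilon/1.2}.
\]
They are inverse to each other wherever the compositions are defined, and they are equivariant under the symmetry group of $(M,\Sigma)$.
\end{theorem}

The word \emph{natural} means that the maps come from the harmonic representative of the cone deformation. We use the same maps; see Lemma~\ref{Lem:Natural}.

\subsection{Statement of results}
We prove the following stronger form of Theorem~\ref{Thm:FPS}.

\begin{theorem}\label{Thm:Main}
Let $0 < \epsilon \leq \log 3$. Suppose that $\Sigma$ is a geodesic link in a finite-volume hyperbolic $3$--manifold $M$, of total length
\[
\ell \leq \epsilon^{5/2}/5000 .
\]
Then all the conclusions of Theorem~\ref{Thm:FPS} hold with
\[
J = \exp \big( 10 \, \ell / \epsilon^{5/2} \big).
\]
Furthermore, $\varphi$ and $\psi$ change the injectivity radius at each point by a factor of at most $1.2$.
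\end{theorem}

Theorem~\ref{Thm:FPS} follows at once, because $(\log 3)^{5/2}/6771 < 1/5000$ and $10 < 11.35$.

There is also a version with hypotheses on $N$, which contains the corresponding result of \cite[Section 9]{FPS}. The \emph{normalized length} $L_j$ of a slope is its Euclidean length on a cusp torus rescaled to have area $1$. The \emph{total normalized length} $L$ of a tuple of slopes is given by $L^{-2} = \sum_j L_j^{-2}$.

\begin{corollary}\label{Cor:Filling}
Let $0 < \epsilon \leq \log 3$. Let $M$ be obtained by filling some of the cusps of a finite-volume hyperbolic $3$--manifold $N$, along slopes with
\[
L^2 \geq 2\pi \cdot 5000 \, \epsilon^{-5/2} + 11.7 .
\]
Then $M$ is hyperbolic, the cores of the filling form a geodesic link of length $\ell \leq 2\pi/(L^2 - 11.7)$, and Theorem~\ref{Thm:Main} applies to this link.
\end{corollary}

\subsection{Outline of the proof}
The change of metric along the cone deformation is given by a harmonic strain field $\eta$. Hodgson and Kerckhoff bound its $L^2$ norm outside a tube about $\Sigma$. Following Brock and Bromberg, one turns this into a pointwise bound by a mean value inequality on a ball, and then integrates over the deformation. Two geometric difficulties remain. They account for most of the proof in \cite{FPS}, and we handle each of them by comparing volumes.

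First, the ball about a thick point must avoid a tube that is large enough for the $L^2$ bound to be useful. In \cite{FPS}, this is arranged by building maximal tubes of unequal radii and estimating the injectivity radius on their boundaries. We use a single radius for all of $\Sigma$, and observe that a ball cannot fit into a shell of smaller volume. See Lemma~\ref{Lem:Depth}.

Second, a thick point must stay thick. This requires control over the whole ball about it, whose outer points may be far thinner than its center. In \cite{FPS}, those points are shown to have injectivity radius at least of order $\epsilon^2$, using immersed tubes in a branched cover together with the results of a separate paper \cite{FPS:tubes}. We never estimate their injectivity radius. Instead, we apply the mean value inequality in the universal cover, on a ball of radius comparable to $\epsilon$ that need not embed. Because this ball lies near a thick point, it covers each point of the manifold at most $125$ times. See Lemma~\ref{Lem:Multiplicity}. Working at scale $\epsilon$ rather than $\epsilon^2$ is also what improves the exponent.

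Counting preimages to pass from $L^2$ bounds to pointwise bounds is a known device; compare Brock--Dunfield \cite[Section 4]{BD} and \cite{HJ}. Our final continuity argument follows the pattern of \cite[Theorem 6.11]{BB:density} and \cite[Section 9]{FPS}. We rely on the same cone deformation theory as \cite{FPS}, but on no result proved in \cite{FPS} or \cite{FPS:tubes}. We do not treat the applications in \cite{FPS} to Margulis numbers and cosmetic surgery.

\subsection{Organization}
Section~\ref{Sec:Background} states the results of Hodgson and Kerckhoff that we need, and Section~\ref{Sec:Existence} uses them to produce the deformation. Section~\ref{Sec:Pointwise} contains the two volume comparisons and the pointwise bound on $\eta$. Section~\ref{Sec:Bilip} proves Theorem~\ref{Thm:Main}.

\section{Background on cone-manifolds}\label{Sec:Background}

This section fixes notation and collects the results that we quote. Throughout, $\Sigma = \sigma_1 \cup \dots \cup \sigma_n$ is a link in $M$, and $X = M - \Sigma$. We allow $M$ to have cusps.

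\subsection{Tubes and balls}

\begin{definition}\label{Def:Cone}
A \emph{cone structure} $M_\alpha$ of angle $\alpha \in (0,2\pi]$ is a complete, finite-volume metric on $M$ that is hyperbolic on $X$ and has the form
\[
dr^2 + \sinh^2 r \, d\theta^2 + \cosh^2 r \, d\zeta^2, \qquad \theta \in \mathbb{R}/\alpha\mathbb{Z},
\]
near each $\sigma_j$. A cone structure $M_0$ of angle $0$ is a complete, finite-volume hyperbolic metric on $X$.

For $\alpha > 0$, let $\lambda_j$ be the length of $\sigma_j$. Set $\lambda = \sum_j \lambda_j$ and $\calA = \alpha \lambda$. The \emph{tube radius} $R$ is the largest number such that the open $R$--neighborhood of $\Sigma$ is a disjoint union of embedded tubes of the above form. We write $X_\rho = \{ x : d(x,\Sigma) \geq \rho \}$.
\end{definition}

For $0 \leq a \leq b \leq R$, the formula for the metric gives
\begin{equation}\label{Eqn:Shell}
\vol (X_a - X_b) = \tfrac{1}{2} \calA \, (\sinh^2 b - \sinh^2 a) = \tfrac{1}{2} \calA \sinh(b+a) \sinh(b-a).
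\end{equation}

Call an open ball of radius $r$ \emph{standard} if it is isometric, as a Riemannian manifold, to a ball of radius $r$ in $\HH^3$. Its volume is then
\[
V(r) = \pi(\sinh 2r - 2r).
\]
The injectivity radius $\injrad(p)$ is the largest radius of a standard ball about $p$. This defines the thick parts $M_\alpha^{\geq \epsilon}$.

\begin{lemma}\label{Lem:Balls}
Let $g$ and $g'$ be cone structures, and let $\widetilde X$ be the universal cover of $X$.
\begin{enumerate}
\item\label{Itm:Upstairs} A ball of radius $r$ in $\widetilde X$, centered over a point of $X_r$, is standard.
\item\label{Itm:Persist} Let $B \subset X$ be a standard $g$--ball of radius $r$ about $p$. If $g'$ is $K$--bilipschitz to $g$ on $B$, then $p$ has injectivity radius at least $r/K$ in $g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{Itm:Upstairs}, the exponential map gives a local isometry from a ball in $\HH^3$ onto the given ball. Its composition with the developing map is the restriction of an isometry of $\HH^3$, so it is injective.

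In \eqref{Itm:Persist}, a path from $p$ of $g'$--length less than $r/K$ cannot leave $B$. Thus the $g'$--ball of radius $r/K$ lies in a simply connected subset of $X$. It therefore lifts to $\widetilde X$, where \eqref{Itm:Upstairs} applies.
\end{proof}

\subsection{The results of Hodgson and Kerckhoff}

\begin{theorem}\label{Thm:HKGeometric}
The following hold for cone structures with angles in $[0,2\pi]$.
\begin{enumerate}
\item\label{Itm:Local} Every cone structure lies in a smooth family $M_\alpha$, parametrized by the nearby angles. This family is unique up to isotopy.
\item\label{Itm:Limit} Suppose that a smooth family is defined on an interval of angles, with $R$ bounded away from $0$ and volume bounded above. Then it extends to the closure of that interval.
\item\label{Itm:Packing} For $\alpha > 0$, we have $\calA \geq 3.3957 \tanh R / \cosh 2R$.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
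Part \eqref{Itm:Local} is \cite[Theorem 4.8]{HK:rigidity}; at angle $0$ it is part of Thurston's Dehn surgery theorem. Part \eqref{Itm:Limit} is \cite[Theorem 3.12]{HK:universal}. Part \eqref{Itm:Packing} is \cite[Theorem 5.6]{HK:shape}.
\end{proof}

A dot will denote $d/d\alpha$. For a symmetric $2$--tensor $\eta$, we write $|\eta|$ for the pointwise Hilbert--Schmidt norm and $\|\eta\|$ for the pointwise operator norm.

\begin{theorem}\label{Thm:HKAnalytic}
Let $h_\alpha$ be a smooth family of metrics on $X$ representing cone structures $M_\alpha$. For each $\alpha \in (0,2\pi]$ in the family, there is a canonical traceless symmetric $2$--tensor $\eta = \eta_\alpha$ on $X$, depending continuously on $\alpha$, with these properties.
\begin{enumerate}
\item\label{Itm:Represents} $2\eta = \dot h + \Lie_v h$ for some vector field $v = v_\alpha$ on $X$.
\item\label{Itm:Harmonic} $\nabla^* \nabla \eta = 2 \eta$.
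\item\label{Itm:Energy} Let $0 < \rho \leq R$, and put $S = \sinh^2 \rho$, $C = \cosh^2 \rho$, and $y_j = 1 - \alpha \dot\lambda_j / \lambda_j$. Then
\[
\int_{X_\rho} |\eta|^2 \leq \frac{1}{4\alpha} \sum_j \lambda_j \, Q(y_j),
\quad \text{where} \quad
Q(y) = \frac{2C-1}{SC} - \frac{2y}{C} - \frac{S(2C+1)}{C} \, y^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[References]
The tensor $\eta$ is the real part of the harmonic form $\omega$ given by \cite[Theorem 2.7]{HK:rigidity}. It satisfies $D^*\eta = 0$ and $D^* D \eta = -\eta$. These give \eqref{Itm:Harmonic}, because $D^*D + DD^* = \nabla^*\nabla - 3$ on traceless symmetric tensors in curvature $-1$.

In the notation of \cite[Section 2]{HK:universal}, we have $\omega = s\,\omega_m + w_j \omega_l + \omega_c$ near $\sigma_j$, with $s = -1/(2\alpha)$. Lemma 2.1 of that paper gives $y_j = \operatorname{Re}(w_j)/s$. Lemmas 2.3, 2.5, and 2.6 there bound $\int_{X_\rho} |\omega|^2$ by the sum of the boundary terms of the forms $s\,\omega_m + w_j \omega_l$. The $j$th term is $\alpha \lambda_j s^2 Q(y_j)$ minus a nonnegative multiple of $\operatorname{Im}(w_j)^2$; see \cite[equation (32)]{HK:shape}. This gives \eqref{Itm:Energy}.

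Continuity, in the smooth topology on compact sets, is what allows Brock and Bromberg to integrate these fields to a family of metrics \cite[Section 6]{BB:density}; see also \cite[Theorem 3.1]{BB:inflexibility}. It holds because $\eta$ differs from a smoothly varying model by the strain of the unique $H^1$ solution of a coercive equation $(\nabla^*\nabla + 2)u = \xi$, where $\xi$ is compactly supported and varies smoothly.
\end{proof}

Some of these sources phrase their statements for closed $M$ or connected $\Sigma$. For links, see \cite[Section 5]{HK:shape}. A cusp of $M$ is treated as an extra component whose angle stays at $0$, and it contributes no boundary term; see \cite{Bromberg:rigidity} and \cite[Section 7]{Bromberg:schwarzian}.

We only need two consequences of \eqref{Itm:Energy}. They are essentially Propositions 5.4 and 5.5 of \cite{HK:shape}.

\begin{lemma}\label{Lem:Energy}
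For $0 < \rho \leq R$, we have
\[
\int_{X_\rho} |\eta|^2 \leq \frac{\lambda}{2\alpha \sinh^2 \rho}
\qquad \text{and} \qquad
\bigg| 1 - \frac{\alpha \dot \lambda}{\lambda} \bigg| \leq \frac{1}{\sinh^2 R}.
\]
\end{lemma}

\begin{proof}
Put $y = 1 - \alpha \dot\lambda/\lambda = \sum_j \lambda_j y_j / \lambda$. Since $Q$ is concave, the integral is at most $\lambda Q(y)/(4\alpha)$. Now factor
\[
Q(y) = \frac{2C+1}{SC} \, (1 + Sy) \left( \frac{2C-1}{2C+1} - Sy \right).
\]
The maximum of $Q$ is $\frac{4C}{S(2C+1)} < \frac{2}{S}$, which proves the first bound. The integral is nonnegative, so $Q(y) \geq 0$ and hence $|Sy| \leq 1$. Taking $\rho = R$ proves the second.
\end{proof}

\section{Constructing the deformation}\label{Sec:Existence}

In this section we connect $M$ to $N$ by cone structures, starting from either end. The method is that of Hodgson and Kerckhoff \cite{HK:universal, HK:shape}. It is quick here because our links are very short.

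With $z = \tanh R$, Theorem~\ref{Thm:HKGeometric}\eqref{Itm:Packing} reads $\calA \sinh^2 R \geq 3.3957 \, z^3/(1+z^2)$. The right side increases with $z$, so
\begin{equation}\label{Eqn:Packing}
\calA \sinh^2 R \geq 1.5 \ \text{ if } R \geq 2,
\qquad
\calA \sinh^2 R \geq 1.69 \ \text{ if } R \geq 4.
\end{equation}
Since $\sinh^2 4 < 745 < 1.5/0.0016$, it follows that
\begin{equation}\label{Eqn:Gap}
R \geq 2 \ \text{ and } \ \calA \leq 0.0016 \qquad \text{imply} \qquad R > 4.
\end{equation}

\begin{proposition}\label{Prop:Down}
Let $\Sigma$ be a geodesic link in a finite-volume hyperbolic $3$--manifold $M$, of length $\ell \leq 0.0016/(2\pi)$. Then there is a smooth family $M_\alpha$, for $0 \leq \alpha \leq 2\pi$, with $M_{2\pi} = M$. For $\alpha > 0$ it satisfies $R > 4$ and $\lambda \leq \ell$. Furthermore,
\[
\int_0^{2\pi} \lambda \, d\alpha \leq 3.16 \, \ell .
\]
\end{proposition}

\begin{proof}
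By Meyerhoff \cite[Sections 3 and 7]{Meyerhoff}, closed geodesics of length at most $10^{-3}$ have disjoint embedded tubes of radius $2$. Hence \eqref{Eqn:Gap} gives $R > 4$ at $\alpha = 2\pi$.

Now decrease the angle. As long as $R \geq 2$, Lemma~\ref{Lem:Energy} gives $\dot \lambda > 0$. Thus $\lambda \leq \ell$ and $\calA \leq 2\pi\ell$, and so $R > 4$ by \eqref{Eqn:Gap}. Since $R$ varies continuously, it always stays above $4$. By the Schl\"afli formula $d \vol = -\frac12 \lambda \, d\alpha$, the volume stays below $\vol(M) + \pi \ell$. Parts \eqref{Itm:Local} and \eqref{Itm:Limit} of Theorem~\ref{Thm:HKGeometric} therefore continue the family to $\alpha = 0$.

Finally, $R > 4$ gives $\alpha \dot\lambda / \lambda \geq 0.99$. Thus $\lambda \leq \ell \, (\alpha/2\pi)^{0.99}$, and the integral is at most $2\pi\ell/1.99 < 3.16\,\ell$.
\end{proof}

The reverse direction reduces Corollary~\ref{Cor:Filling} to Theorem~\ref{Thm:Main}.

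\begin{proof}[Proof of Corollary~\ref{Cor:Filling}]
The hypothesis implies $4\pi^2/(L^2 - 11.7) \leq 0.0016$. Start at $M_0 = N$ and increase the angle. As $\alpha \to 0$, we have $R \to \infty$ and $\alpha/\lambda \to L^2$; see \cite[page 1076]{HK:shape}. As long as $R \geq 4$, Lemma~\ref{Lem:Energy} and \eqref{Eqn:Packing} give
\[
\frac{d}{d\alpha} \Big( \frac{\alpha}{\lambda} \Big) = \frac{1}{\lambda} \bigg( 1 - \frac{\alpha \dot\lambda}{\lambda} \bigg) \geq - \frac{\alpha}{\calA \sinh^2 R} \geq - \frac{\alpha}{1.69} .
\]
Hence $\alpha/\lambda \geq L^2 - 2\pi^2/1.69 > L^2 - 11.7$. It follows that $\calA \leq 0.0016$, so $R > 4$ by \eqref{Eqn:Gap}. The volume decreases by the Schl\"afli formula. As before, the family continues to $\alpha = 2\pi$. There it gives a hyperbolic metric on $M$, with $\ell \leq 2\pi/(L^2 - 11.7) \leq \epsilon^{5/2}/5000$.
\end{proof}

\section{Pointwise bounds near thick points}\label{Sec:Pointwise}

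The goal of this section is Proposition~\ref{Prop:Pointwise}, which bounds $\eta$ at a thick point and on a ball about it. From now on, we assume the hypotheses of Theorem~\ref{Thm:Main} and set
\[
\delta = \epsilon/1.2 < 0.92 .
\]
Proposition~\ref{Prop:Down} applies. Since $\calA \leq 2\pi \ell$ and $3.16 \cdot 1.2^{5/2} < 5$, it gives
\begin{equation}\label{Eqn:Standing}
\calA \leq \frac{\delta^2}{500}
\qquad \text{and} \qquad
\int_0^{2\pi} \frac{\lambda}{\delta^{5/2}} \, d\alpha \leq \frac{5 \, \ell}{\epsilon^{5/2}} .
\end{equation}

Fix an angle $\alpha \in (0, 2\pi]$ for the rest of the section, and define $r_0$ by
\begin{equation}\label{Eqn:r0}
\calA \, e^{2r_0} = 1.8 \, \delta^2 .
\end{equation}
By \eqref{Eqn:Standing}, we have $r_0 \geq \log 30 > 3.4$. Also $\calA e^{2r_0 + \delta} < 4$, whereas $\calA e^{2R} > 6$ by \eqref{Eqn:Packing}. Thus $r_0 + \delta/2 < R$.

\subsection{Two comparisons of volume}

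\begin{lemma}\label{Lem:Depth}
Every point $p \in M_\alpha^{\geq \delta}$ satisfies $d(p,\Sigma) \geq r_0$.
\end{lemma}

\begin{proof}
Suppose that $d(p,\Sigma) < r_0$, and put $a = \max\{ d(p,\Sigma) - \delta/2, \, 0 \}$. The standard ball $B(p,\delta/2)$ lies in the shell $X_a - X_{a+\delta}$. Here $2a + \delta < 2r_0$ and $a + \delta < R$. By \eqref{Eqn:Shell}, the shell has volume
\[
\tfrac12 \calA \sinh(2a+\delta) \sinh \delta < \tfrac14 \calA \, e^{2r_0} \sinh\delta = 0.45 \, \delta^2 \sinh \delta .
\]
On the other hand, $\sinh \delta \geq \delta + \delta^3/6$, so the ball has volume
\[
\pi(\sinh\delta - \delta) \geq \frac{\pi \delta^2}{6+\delta^2} \sinh\delta > 0.45 \, \delta^2 \sinh\delta .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Multiplicity}
Let $\tilde p \in \widetilde X$ be a lift of a point $p \in M_\alpha^{\geq \delta}$. Then the projection $B(\tilde p, 3\delta/2) \to X$ is at most $125$-to-one.
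\end{lemma}

\begin{proof}
Fix $\tilde x \in B(\tilde p, 3\delta/2)$. By Lemma~\ref{Lem:Depth}, it lies over a point whose distance from $\Sigma$ is at least $r_0 - 3\delta/2 > 2 > 2\delta$. So $B(\tilde x, 2\delta)$ is standard, by Lemma~\ref{Lem:Balls}\eqref{Itm:Upstairs}.

Let $\gamma$ be a deck transformation with $\gamma \tilde x \in B(\tilde p, 3\delta/2)$. Then
\[
B(\gamma^{-1} \tilde p, \delta/2) \subset B(\tilde x, 2\delta).
\]
As $\gamma$ varies, the balls on the left are distinct lifts of the standard ball $B(p,\delta/2)$, so they are disjoint. Hence the number of such $\gamma$ is at most
\[
\frac{V(2\delta)}{V(\delta/2)} \leq \frac{6 \, (\sinh 4\delta - 4\delta)}{\delta^3} .
\]
The right side is a power series in $\delta$ with nonnegative coefficients, and at $\delta = 0.92$ it is less than $125$.
\end{proof}

\subsection{The pointwise bound}
The next lemma is a variant of the mean value inequality of Hodgson and Kerckhoff \cite[Theorem 9.9]{Bromberg:schwarzian}. Averaging $|\eta|$ itself gives a simple constant.

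\begin{lemma}\label{Lem:MeanValue}
Let $\eta$ be a traceless symmetric $2$--tensor on $B = B(q,\delta/2) \subset \HH^3$, satisfying $\nabla^*\nabla \eta = 2\eta$. Then
\[
\|\eta(q)\|^2 \leq \frac{4}{3\delta^3} \int_B |\eta|^2 .
\]
\end{lemma}

\begin{proof}
Put $f = (|\eta|^2 + \tau)^{1/2}$, where $\tau > 0$. With $\Delta = \operatorname{div} \operatorname{grad}$, we have
\[
f \Delta f + |\nabla f|^2 = |\nabla \eta|^2 - 2|\eta|^2
\qquad \text{and} \qquad
|\nabla f| \leq |\nabla \eta| .
\]
Hence $\Delta f \geq -2f$. Let $m(r)$ be the average of $f$ over the sphere of radius $r$ about $q$. Then $m'' + 2 \coth(r) \, m' \geq -2m$. Equivalently, $k(r) = m(r) \sinh r$ satisfies $k'' + k \geq 0$. Since $k(0) = 0$ and $k'(0) = f(q)$, we get
\[
k(r) = f(q) \sin r + \int_0^r \sin(r-t) \, \big(k''(t)+k(t)\big) \, dt \geq f(q) \sin r
\]
for $r < \delta/2$. By the Cauchy--Schwarz inequality on each sphere,
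\[
\int_B f^2 \geq 4\pi \int_0^{\delta/2} k(r)^2 \, dr \geq \pi (\delta - \sin\delta) \, f(q)^2 .
\]
For $\delta < 0.92$, we have $\pi(\delta - \sin\delta) \geq \frac{\pi}{6} \delta^3 (1 - \delta^2/20) > \delta^3/2$. Now let $\tau \to 0$, and use the inequality $\|\eta\|^2 \leq \frac23 |\eta|^2$ for traceless symmetric $3 \times 3$ matrices.
\end{proof}

\begin{proposition}\label{Prop:Pointwise}
Let $p \in M_\alpha^{\geq \delta}$. Then
\[
\|\eta(p)\| \leq \frac{2\lambda}{\delta^{5/2}},
\qquad \text{and} \qquad
\|\eta(q)\| \leq \frac{60 \lambda}{\delta^{5/2}} \quad \text{for all } q \in B(p,\delta).
\]
\end{proposition}

\begin{proof}
Let $0 \leq s \leq 3\delta/2$. By Lemma~\ref{Lem:Depth}, the ball $B(p,s)$ lies in $X_\rho$, where $\rho = r_0 - s$. Since $\rho > 2$, we have $\sinh^2 \rho \geq 0.24 \, e^{2\rho}$. Thus Lemma~\ref{Lem:Energy} and \eqref{Eqn:r0} give
\begin{equation}\label{Eqn:BallEnergy}
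\int_{B(p,s)} |\eta|^2 \leq \frac{\lambda \, e^{2s}}{0.48 \, \alpha \, e^{2r_0}} = \frac{\lambda^2 e^{2s}}{0.48 \cdot 1.8 \, \delta^2} \leq 1.16 \, e^{2s} \frac{\lambda^2}{\delta^2} .
\end{equation}

For the first bound, apply Lemma~\ref{Lem:MeanValue} to the standard ball $B(p,\delta/2)$, and take $s = \delta/2$ in \eqref{Eqn:BallEnergy}. Since $e^{\delta} < 2.51$, we obtain
\[
\|\eta(p)\|^2 \leq \tfrac43 \cdot 1.16 \cdot 2.51 \, \frac{\lambda^2}{\delta^5} \leq \frac{4\lambda^2}{\delta^5} .
\]

For the second, choose lifts with $d(\tilde p, \tilde q) < \delta$. The ball $B(\tilde q, \delta/2) \subset \widetilde X$ is standard by Lemma~\ref{Lem:Balls}\eqref{Itm:Upstairs}, so Lemma~\ref{Lem:MeanValue} applies to the lift of $\eta$ on it. By Lemma~\ref{Lem:Multiplicity}, this ball maps at most $125$-to-one into $B(p,3\delta/2)$. Take $s = 3\delta/2$ in \eqref{Eqn:BallEnergy}. Since $e^{3\delta} < 16$, we obtain
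\[
\|\eta(q)\|^2 \leq \tfrac43 \cdot 125 \cdot 1.16 \cdot 16 \, \frac{\lambda^2}{\delta^5} \leq \frac{60^2 \lambda^2}{\delta^5} . \qedhere
\]
\end{proof}

\section{Bilipschitz bounds on the thick part}\label{Sec:Bilip}

In this section we integrate Proposition~\ref{Prop:Pointwise} over the deformation and prove Theorem~\ref{Thm:Main}.

\subsection{The natural maps}
We first need to identify the points of the various $M_\alpha$. The construction is that of Brock and Bromberg \cite[Section 6]{BB:density}. We recall it in order to account for the endpoint $\alpha = 0$ and for symmetries.

\begin{lemma}\label{Lem:Natural}
There are metrics $g_\alpha$ on $X$ representing $M_\alpha$, for $0 \leq \alpha \leq 2\pi$, with the following properties.
\begin{enumerate}
\item\label{Itm:Continuous} The family $g_\alpha$ is continuous on compact sets, and $g_{2\pi}$ is the given metric.
\item\label{Itm:Derivative} For $\alpha > 0$, we have $\dot g_\alpha = 2\eta_\alpha$ within distance $1$ of $M_\alpha^{\geq\delta}$.
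\item\label{Itm:Equivariant} On the set of points that lie in $M_\alpha^{\geq \delta}$ for every $\alpha$, the identity map $(X,g_{2\pi}) \to (X,g_0)$ is independent of all choices and equivariant under the symmetry group of $(M,\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any smooth family $h_\alpha$ representing $M_\alpha$, such that $h_{2\pi}$ is the given metric. The holonomy is non-elementary, so no compact core of $X$ carries a nonzero Killing field. Hence the vector field $v_\alpha$ of Theorem~\ref{Thm:HKAnalytic}\eqref{Itm:Represents} is unique. By Korn's inequality, it is controlled on each compact core by $\Lie_v h = 2\eta - \dot h$, uniformly in $\alpha$. In particular, it depends continuously on $\alpha > 0$.

As $\alpha \to 0$, Lemma~\ref{Lem:Energy} with $\rho = 1$ shows that the $L^2$ norm of $\eta_\alpha$ on any compact set is $O(\alpha^{-1/2})$. By elliptic regularity and Korn's inequality, $v_\alpha$ and each of its spatial derivatives are $O(\alpha^{-1/2})$ there. This bound is integrable at $0$.

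The thick parts $M_\alpha^{\geq \delta}$ stay out of the deep parts of the tubes and cusps, and by Lemma~\ref{Lem:Depth} they lie more than $3$ from $\Sigma$. So one compact subset of $X$ contains all of their $1$--neighborhoods. Multiply $v_\alpha$ by a compactly supported function equal to $1$ on this subset. The resulting flow $\Phi_\alpha$, with $\Phi_{2\pi} = \mathrm{id}$, consists of diffeomorphisms for all $\alpha \in [0,2\pi]$. The metrics $g_\alpha = \Phi_\alpha^* h_\alpha$ satisfy \eqref{Itm:Continuous} and \eqref{Itm:Derivative}.

A point that is always $\delta$--thick never feels the cutoff, so it follows an integral curve of $\partial_\alpha + v_\alpha$ in $X \times (0,2\pi]$. Since $\eta_\alpha$ is canonical and $v_\alpha$ is unique, this vector field depends only on the family of cone structures. By uniqueness in Theorem~\ref{Thm:HKGeometric}\eqref{Itm:Local}, a symmetry of $(M,\Sigma)$ extends to a family of isometries of the $M_\alpha$. These isometries preserve the vector field, so they permute its integral curves. This proves \eqref{Itm:Equivariant}.
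\end{proof}

Wherever $\dot g_\alpha = 2\eta_\alpha$, every nonzero tangent vector $w$ satisfies
\begin{equation}\label{Eqn:Stretch}
\Big| \frac{d}{d\alpha} \log |w|_{g_\alpha} \Big| = \frac{|\eta_\alpha(w,w)|}{g_\alpha(w,w)} \leq \|\eta_\alpha\| .
\end{equation}

\subsection{Thick points remain thick}

\begin{theorem}\label{Thm:Thick}
Let $\beta \in [0,2\pi]$ and $p \in M_\beta^{\geq \epsilon}$. Let $B$ be the $g_\beta$--ball of radius $\epsilon/2$ about $p$. Then for every $\alpha \in [0,2\pi]$, the metric $g_\alpha$ is $1.2$--bilipschitz to $g_\beta$ on $B$, and $p \in M_\alpha^{\geq \delta}$.
\end{theorem}

\begin{proof}
The closure $\overline B$ is a compact subset of $X$. This follows from Lemma~\ref{Lem:Depth} if $\beta > 0$, and from completeness if $\beta = 0$. So the bilipschitz constant between $g_\alpha$ and $g_\beta$ on $B$ is a continuous function of $\alpha$. Let $I \subset [0,2\pi]$ be the maximal interval containing $\beta$ on which this constant is at most $1.2$. Then $I$ is closed.

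Let $\alpha \in I$. By Lemma~\ref{Lem:Balls}\eqref{Itm:Persist}, we have $p \in M_\alpha^{\geq \delta}$. Each point of $B$ is joined to $p$ by a path of $g_\alpha$--length at most $0.6\,\epsilon < \delta$. Hence, for $\alpha > 0$, Lemma~\ref{Lem:Natural}\eqref{Itm:Derivative} and the second bound of Proposition~\ref{Prop:Pointwise} apply on all of $B$. Integrating \eqref{Eqn:Stretch} and using \eqref{Eqn:Standing}, we find that throughout $I$ the bilipschitz constant is at most
\[
\exp \big( 300 \, \ell / \epsilon^{5/2} \big) \leq e^{0.06} < 1.2 .
\]
So $I$ is also open in $[0,2\pi]$, and therefore $I = [0,2\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The metric $g_0$ is the complete hyperbolic metric on $N$, and $M^{\geq \epsilon} \subset X$ by Lemma~\ref{Lem:Depth}. Let $\varphi$ and $\psi$ be the restrictions of the identity map of $X$ to $M^{\geq \epsilon}$ and $N^{\geq \epsilon}$, respectively. Their compositions are the identity wherever they are defined.

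By Theorem~\ref{Thm:Thick}, each point $p \in M^{\geq\epsilon} \cup N^{\geq \epsilon}$ lies in $M_\alpha^{\geq \delta}$ for every $\alpha$. Thus $\varphi$ maps into $N^{\geq \epsilon/1.2}$ and $\psi$ maps into $M^{\geq \epsilon/1.2}$. Both maps are natural and equivariant by Lemma~\ref{Lem:Natural}\eqref{Itm:Equivariant}. The first bound of Proposition~\ref{Prop:Pointwise} holds at $p$ for every $\alpha > 0$. So for every nonzero $w \in T_p X$, equations \eqref{Eqn:Stretch} and \eqref{Eqn:Standing} give
\[
\bigg| \log \frac{|w|_{g_0}}{|w|_{g_{2\pi}}} \bigg| \leq \int_0^{2\pi} \frac{2\lambda}{\delta^{5/2}} \, d\alpha \leq \frac{10 \, \ell}{\epsilon^{5/2}} .
\]
This is the bilipschitz bound.

It remains to compare injectivity radii. Let $\{\alpha,\beta\} = \{0,2\pi\}$, and suppose that $p$ has injectivity radius $r \geq \epsilon/2$ in $M_\beta$. The standard ball of radius $r$ about $p$ is a union of standard balls of radius $\epsilon/2$, and Theorem~\ref{Thm:Thick} applies to each of them. By Lemma~\ref{Lem:Balls}\eqref{Itm:Persist}, the injectivity radius $r'$ of $p$ in $M_\alpha$ is at least $r/1.2$. If $r' > r$, then exchanging the roles of $\alpha$ and $\beta$ gives $r' \leq 1.2\,r$.
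\end{proof}

\end{document}
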